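\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\setlist[enumerate]{leftmargin=*,itemsep=1pt,topsep=3pt}

\begin{document}
\title{\bfseries Bounds below $5/14$ for domination and independent domination in cubic bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
Let $\gamma(G)$ and $i(G)$ denote the domination number and the independent domination number of a graph $G$ of order $n$. Cheng, Shen, and Zhang recently proved that $\gamma(G)\le n/3$ for cubic graphs of girth at least six. Two related conjectures remain open: Verstra\"ete's conjecture that the same graphs satisfy $i(G)\le n/3$, and Kostochka's conjecture that cubic bipartite graphs satisfy $\gamma(G)\le n/3$. For both, the best known coefficient is $5/14$. We prove that $i(G)\le 9n/26$ for every cubic bipartite graph of girth at least six, and that $\gamma(G)\le 6n/17$ for every cubic bipartite graph with no $K_{2,3}$. These are partial results, and neither conjecture is settled here.
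\end{abstract}

\section{Introduction}\label{sec1}

We consider finite simple graphs. A set $D\subseteq V(G)$ is \emph{dominating} if each vertex of $G$ belongs to $D$ or is adjacent to a member of $D$. The least size of such a set is $\gamma(G)$, and the least size of one that is also independent is $i(G)$. Thus $\gamma(G)\le i(G)$. A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$.

Reed~\cite{Reed} showed that cubic graphs of order $n$ satisfy $\gamma(G)\le 3n/8$, and he conjectured the bound $\lceil n/3\rceil$ for connected ones. Kostochka and Stodolsky~\cite{KS05} found counterexamples, and Kelmans~\cite{Kelmans} found infinitely many with $\gamma(G)=7n/20$. The strongest known upper bound is the following.

\begin{theorem}[Kostochka and Stocker~\cite{KStocker}]\label{thm:KS}
If $G$ is a connected cubic graph of order $n>8$, then $\gamma(G)\le 5n/14$.
\end{theorem}

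One therefore wants to know which cubic graphs satisfy the bound $n/3$. Building on work of Dorbec and Henning~\cite{DH}, Cheng, Shen, and Zhang showed that it is enough to exclude short cycles.

\begin{theorem}[Cheng, Shen, and Zhang~\cite{CSZ}]\label{thm:CSZ}
If $G$ is a cubic graph of order $n$ and girth at least six, then $\gamma(G)\le n/3$.
\end{theorem}

Two conjectures go beyond Theorem~\ref{thm:CSZ}. The first asks for an independent dominating set, and the second allows $4$-cycles.

\begin{conjecture}[Verstra\"ete, see~\cite{GH,CCKP}]\label{conj:V}
If $G$ is a cubic graph of order $n$ and girth at least six, then $i(G)\le n/3$.
\end{conjecture}

\begin{conjecture}[Kostochka, see~\cite{DH}]\label{conj:K}
If $G$ is a cubic bipartite graph of order $n$, then $\gamma(G)\le n/3$.
\end{conjecture}

Conjecture~\ref{conj:V} is open even for bipartite graphs. For cubic bipartite graphs of girth at least six, Henning, L\"owenstein, and Rautenbach~\cite{HLR} proved $i(G)\le 4n/11$. Brause and Henning~\cite{BH} extended this bound to $K_{2,3}$-free cubic bipartite graphs, and Abrishami and Henning~\cite{AH18} extended it to all cubic graphs of girth at least six. In the bipartite case with girth at least six, the coefficient was lowered to $5/14$ in~\cite{AH22}. That result is contained in the next theorem.

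\begin{theorem}[Cho, Choi, Kwon, and Park~\cite{CCKP}]
If $G$ is a $C_4$-free cubic graph of order $n$, then $i(G)\le 5n/14$.
\end{theorem}

Progress on both conjectures has thus stopped at $5/14\approx0.3571$. We do not reach $1/3$ in either case. Our first theorem closes $6/13$ of the remaining gap in the bipartite case of Conjecture~\ref{conj:V}.

\begin{theorem}\label{thm:ind}
Every cubic bipartite graph $G$ of order $n$ and girth at least six satisfies $i(G)\le 9n/26$.
\end{theorem}

Our second theorem improves Theorem~\ref{thm:KS} for a class of bipartite graphs that may contain many $4$-cycles.

\begin{theorem}\label{thm:dom}
Every $K_{2,3}$-free cubic bipartite graph $G$ of order $n$ satisfies $\gamma(G)\le 6n/17$.
\end{theorem}

In a connected cubic bipartite graph other than $K_{3,3}$, the three edges leaving a copy of $K_{2,3}$ form a cyclic edge-cut. Since $\gamma(K_{3,3})=2$, we obtain the following consequence.

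\begin{corollary}
Every cyclically $4$-edge-connected cubic bipartite graph $G$ of order $n$ satisfies $\gamma(G)\le 6n/17$.
\end{corollary}

The proofs in~\cite{CSZ,CCKP,DH} proceed by induction on weighted subcubic graphs. We work instead with one extremal dominating set of the cubic graph. Exchanging a vertex for its only private neighbor is a standard device, and choosing a minimum dominating set according to the number of edges it induces goes back at least to Bollob\'as and Cockayne~\cite{BC}. The new ingredient is a potential that treats the two partite classes differently. It forces all vertices with exactly one private neighbor into one class, and it limits how many of them can gather near a dominating vertex of the other class.

Section~\ref{sec2} introduces the potential and derives the exchange properties common to both proofs. Theorem~\ref{thm:ind} is proved in Section~\ref{sec3}. Section~\ref{sec4} treats the configurations that $4$-cycles create and proves Theorem~\ref{thm:dom}.

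\section{A potential for dominating sets}\label{sec2}

Let $G$ be a cubic bipartite graph with partite classes $A$ and $B$. We work in one of two settings.
\begin{enumerate}[label=(\Roman*)]
\item $G$ is $C_4$-free, and $\cD$ is the family of minimum independent dominating sets.
\item $G$ is $K_{2,3}$-free, and $\cD$ is the family of those minimum dominating sets that induce the fewest edges.
\end{enumerate}

Let $D\in\cD$. The \emph{owners} of a vertex $x\notin D$ are its neighbors in $D$. If $x$ has one owner, it is a \emph{private neighbor} of that owner. If it has two or three owners, it is a \emph{double} or a \emph{triple}, respectively, and we call it \emph{shared}. To \emph{replace} $R\subseteq D$ by $S$ is to form $(D\setminus R)\cup S$. The result is dominating whenever $S$ dominates $R$ and every vertex whose owners all lie in $R$.

A vertex of $D$ is \emph{paired} if it has a neighbor in $D$. This occurs only in setting~(II). A paired vertex has exactly two private neighbors: with none it could be deleted, and with one it could be replaced by that neighbor, giving fewer induced edges. In particular, owners of shared vertices are unpaired. The \emph{type} of an unpaired vertex of $D$ is its number of private neighbors. A shared vertex is \emph{hot} if it has an owner of type $0$, and \emph{cold} otherwise.

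\begin{lemma}\label{lem:zero}
Let $D\in\cD$, and let $z,z'$ be vertices of type $0$ with a common neighbor $x$. In setting~\textup{(I)}, $x$ is a triple whose third owner has type $2$. In setting~\textup{(II)}, $z$ and $z'$ have exactly two common neighbors, and both are doubles.
\end{lemma}

\begin{proof}
In setting~(I), replace the owners of $x$ by $x$ and their private neighbors. Since there is no $4$-cycle, the result is an independent dominating set. It cannot be smaller than $D$, so $x$ has a third owner with two private neighbors.

In setting~(II), replacing $z,z'$ by any one common neighbor must leave a vertex undominated. That vertex is another common neighbor and is a double. Hence at least two common neighbors are doubles. As $G$ is $K_{2,3}$-free, there are no others.
\end{proof}

In setting~(II), we call such vertices $z,z'$ \emph{twins} and their common neighbors \emph{twin doubles}. Every other shared vertex has at most one owner of type $0$.

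Let $t(D)$ be the number of triples in $B$, and put
\[
\Phi(D)=2t(D)+5|D\cap B|.
\]
A \emph{source} is a vertex $v\in D\cap A$ of type $1$. We write $p(v)$ for its private neighbor and $\tau(v)$ for the number of triples adjacent to $v$. For $r\in A\setminus D$, let $f(r)$ be the number of doubles adjacent to $r$.

To \emph{flip} a vertex of type $1$ is to replace it by its private neighbor. The result is again in $\cD$. The change in $\Phi$ is
\begin{equation}\label{eq:flip}
\begin{cases}
5-2\tau(v), & \text{if we flip a source $v$,}\\
2f(r)-5\le-1, & \text{if we flip a vertex of $B$ with private neighbor $r$.}
\end{cases}
\end{equation}
Flipping a source does not increase $f(r)$ for any $r\in A\setminus D$, because a triple has no neighbor outside $D$.

From now on, fix $D\in\cD$ with $\Phi(D)$ minimum. A source $v$ \emph{lies at} a vertex $r\in A\setminus D$ if $p(v)r\in E(G)$. It lies at $u\in D\cap B$ if it lies at a private neighbor of $u$. Suppose $u\in B$ has type $2$ with private neighbors $r,r'$, named in either order. A source $v$ \emph{spans} $u$ if it lies at both $r$ and $r'$; this cannot happen in setting~(I). A source $v$ is \emph{tight at $u$} if it lies at $r$ but not at $r'$, satisfies $\tau(v)=f(r')$, and owns no cold double.

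\begin{lemma}\label{lem:opt}
The set $D$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No vertex of $B$ has type $1$, and no vertex of $A$ has two owners of type $0$.
\item Let $u\in B$ have type $2$ and private neighbors $r,r'$. If a source $v$ lies at $r$ but not at $r'$, then $\tau(v)\le f(r')$.
\item Let $c\in B$ have type $3$ and neighbors $a,b,d$. Let $v,v'$ be distinct sources at $a,b$, respectively, neither of them at $d$. If $\tau(v)=2$ and exactly $k$ triples are adjacent to both $v$ and $v'$, then $f(d)\ge\tau(v')-k$.
\item Let $x\in A$ be a double with owners $z,u$, where $z$ has type $0$, and let $r,r'$ be the private neighbors of $u$. No source spans $u$. If a source $v$ lies at $r$ but not at $x$, then $\tau(v)=0$ and $f(r')=2$.
\item Let $x\in A$ be a triple with owners $z,u,u'$, where $z$ has type $0$. No source spans $u$. If some source is tight at $u$, then no source lies at $u'$.
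\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part \textup{(i)}.} The first statement follows from~\eqref{eq:flip}. Suppose $x\in A$ has two owners of type $0$, and apply Lemma~\ref{lem:zero}. In setting~(I), replace the three owners by $x$ and the two private neighbors of the third owner. At most five new triples arise, so $\Phi$ changes by at most $10-15$. In setting~(II), replace the twins by their twin doubles, changing $\Phi$ by at most $4-10$. In both cases the new set belongs to $\cD$, a contradiction. In particular, the vertices $u,u'$ in parts~(iv) and~(v) have type $2$.

\emph{Part \textup{(ii)}.} Flip $v$ and then $u$. This changes $\Phi$ by at most $2f(r')-2\tau(v)$.

\emph{Part \textup{(iii)}.} The vertex $v$ owns no double, so $v'$ is still a source after $v$ is flipped. Flip $v$, $v'$, and $c$ in this order. Then
\[
0\le 5-2\bigl(2+\tau(v')-k\bigr)+2f(d),
\]
and the assertion follows because $f(d)$ is an integer.

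\emph{Part \textup{(iv)}.} If a source spans $u$, then we are in setting~(II). After that source is flipped, $u$ and $z$ have type $0$ and exactly one common neighbor, contrary to Lemma~\ref{lem:zero}. Now let $v$ lie at $r$ but not at $x$. Flip $v$ and then $u$. The vertex $z$ now has type $1$ with private neighbor $x$, and $f(x)\le1$ because $u$ has only one owner. Flip $z$. The total change is at most $2f(r')-2\tau(v)-3$, so $f(r')-\tau(v)=2$.

\emph{Part \textup{(v)}.} As in part~(iv), no source spans $u$ or $u'$. Once both $u$ and $u'$ have been flipped, $z$ has type $1$ and $f(x)=0$. If a source $v$ lay at both $u$ and $u'$, then flipping $v,u,u',z$ would change $\Phi$ by at most $5-1-1-5<0$.

Suppose that $v$ is tight at $u$ and that $v'$ is a source at $u'$. Then $v$ is not at $u'$, and $v'$ is not at $u$. Flipping $v$ and $u$ does not increase $\Phi$. The vertex $v'$ remains a source, since a double owned by $v$ and $v'$ would be cold. Flipping $v',u',z$ now changes $\Phi$ by at most $5-1-5<0$, a contradiction.
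\end{proof}

Both theorems will follow by discharging. Each vertex starts with the same charge, and we show that the total suffices to give every vertex of $D$ a prescribed amount. In the first stage, we settle the vertices of $D\cap A$ and $B\setminus D$. Some edges between $B\setminus D$ and $A\setminus D$ then carry a \emph{request}, which is paid by the end in $A$. Others carry a \emph{gift}, which is received by the end in $A$.

The \emph{load} $L(r)$ of a vertex $r\in A\setminus D$ is the sum of the requests on its edges minus the sum of the gifts. The load $L(u)$ of a vertex $u\in D\cap B$ is the sum of the loads of its private neighbors. The second stage uses bounds on these loads to settle the vertices of $D\cap B$.

\section{Independent domination at girth six}\label{sec3}

In this section we use setting~(I). Each vertex starts with charge $27$, and each vertex of $D$ needs $78$.

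Every private neighbor in $B$ gives its charge to its owner. Every shared vertex in $B$ gives $17$ to each owner of type $0$. If it is a double, it also sends a gift of $1$ to its neighbor outside $D$. It then divides its remaining charge equally among its other owners. By Lemma~\ref{lem:zero}, each of these owners receives the following amount.
\[
\begin{array}{c|ccccc}
 & \text{cold} & \text{hot} & \text{cold} & \text{triple with one} & \text{triple with two}\\
\text{from a} & \text{double} & \text{double} & \text{triple} & \text{owner of type }0 & \text{owners of type }0\\ \hline
\text{amount} & 13 & 9 & 9 & 5 & -7
\end{array}
\]
The last column concerns only owners of type $2$.

A vertex of type $0$ in $A$ now has $27+3\cdot17=78$, and one of type $3$ has $108$. A vertex of type $2$ has at least $81$, unless it received $-7$. In that case it requests $1$ on each of the four edges joining its private neighbors to $A\setminus D$.

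If a source $v$ has less than $78$, it requests half of the shortfall on each of the two edges joining $p(v)$ to $A\setminus D$. Denote this request by $y(v)$, with $y(v)=0$ if there is no shortfall. The table gives
\begin{equation}\label{eq:y}
y(v)\le 3+2\tau(v),\qquad\text{and}\qquad y(v)\le 1+2\tau(v)\ \text{ if $v$ owns a cold double.}
\end{equation}
Moreover, $y(v)\le5$ unless $v$ owns two hot triples, in which case $y(v)=7$. Every vertex of $D\cap A$ now has at least $78$.

\begin{claim}\label{cl1}
Let $u\in B$ have type $2$. Then $L(u)\le12$. If $L(u)>8$, then some source is tight at $u$.
\end{claim}

\begin{proof}
Let $r,r'$ be the private neighbors of $u$, and write $f=f(r)$ and $f'=f(r')$. The vertex $r$ receives $f$ gifts. By~\eqref{eq:y} and Lemma~\ref{lem:opt}(ii), each of its other $2-f$ edges to $B\setminus D$ carries a request of at most $3+2f'$. The symmetric statement holds at $r'$. Therefore
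\[
L(u)\le(2-f)(3+2f')+(2-f')(3+2f)-f-f'=12-4ff'.
\]
If no source is tight at $u$, then~\eqref{eq:y} lowers the bounds on the requests to $1+2f'$ and $1+2f$. This gives $L(u)\le4+2(f+f')-4ff'\le8$.
\end{proof}

\begin{claim}\label{cl2}
Every vertex $c\in B$ of type $3$ satisfies $L(c)\le30$.
\end{claim}

\begin{proof}
Suppose $L(c)>30$, and let $a,b,d$ be the neighbors of $c$. By girth, no source lies at two of them. One of the six requests exceeds $5$, so we may assume that a source $v$ with two hot triples lies at $a$. Call another source a \emph{partner} if it owns one of these triples. There are at most two partners, and each has only one triple in common with $v$. By Lemma~\ref{lem:opt}(iii), a source $v'$ at $b$ satisfies
\begin{equation}\label{eq:partner}
f(d)\ge\tau(v')-1,\qquad\text{and}\qquad f(d)\ge\tau(v')\ \text{ if $v'$ is not a partner.}
\end{equation}
The same holds with $b$ and $d$ interchanged. Since $L(a)\le14$, we have $L(b)+L(d)>16$.

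First suppose that no source at $b$ or $d$ has $\tau=2$. The four requests there are then at most $5$, and at least three exceed $3$. These three come from sources with $\tau=1$, one of which is not a partner. By~\eqref{eq:partner}, the fourth edge leads to a double. Hence $L(b)+L(d)\le14$, a contradiction.

We may therefore assume that a source with $\tau=2$ lies at $b$. Then $f(d)\ge1$, so $L(d)\le6$. This forces $L(b)>10$ and hence $f(b)=0$. As $L(b)\le14$, we also have $L(d)>2$. Thus $f(d)=1$, and a source $v''$ with $\tau(v'')\ge1$ lies at $d$. Since $f(b)=0$, it follows from~\eqref{eq:partner} that $v''$ is a partner with $\tau(v'')=1$.

Now $L(d)\le4$, so $L(b)>12$, and two sources with $\tau=2$ lie at $b$. Both are partners because $f(d)=1$. Together with $v''$, they give three partners, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Every private neighbor in $A$ passes its remaining charge to its owner. By Claim~\ref{cl2}, a vertex of type $3$ in $B$ then has at least $108-30=78$. A vertex $u\in B$ of type $2$ has $81-L(u)$, and it takes the possibly negative amount $L(u)-3$ from its shared neighbor. A vertex of type $0$ in $B$ takes $17$ from each neighbor. By Lemma~\ref{lem:opt}(i), every vertex of $D$ now has at least $78$.

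It remains to check that each shared vertex $x\in A$ can afford these payments. It has $27$ available if it is a triple, and at least $20$ if it is a double. If $x$ is cold, then it pays at most $9$ to each owner by Claim~\ref{cl1}.

Let $x$ be a hot double, and let $u$ be its owner of type $2$. If no source lies at $u$, then $L(u)\le4$. Otherwise Lemma~\ref{lem:opt}(iv) applies to every source at $u$, since by girth none of them lies at $x$. It gives $L(u)\le3+3-2=4$. Thus $x$ pays at most $17+1=18$.

Finally, let $x$ be a hot triple, and let $u,u'$ be its owners of type $2$, with $L(u)\ge L(u')$. If $L(u)>8$, then no source lies at $u'$, by Claim~\ref{cl1} and Lemma~\ref{lem:opt}(v). In that case $L(u)\le12$ and $L(u')\le4$. So in either case $L(u)+L(u')\le16$, and $x$ pays at most $17+16-6=27$.

No vertex ends with negative charge, and therefore $78\,i(G)\le27n$.
\end{proof}

\section{Domination in the presence of $4$-cycles}\label{sec4}

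We now use setting~(II). The following lemma controls twin doubles and spanning sources. It does not use the minimality of $\Phi$, so it remains available after a flip.

\begin{lemma}\label{lem:red}
The following statements hold for every member of $\cD$ and every vertex $u\in B$ that belongs to it.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u$ is paired, then no source lies at $u$, and no twin double is adjacent to a private neighbor of $u$.
\item If $u$ has type $k\ge1$, then the twin doubles adjacent to its private neighbors belong to at most $k-1$ pairs of twins. If $k\le2$, there is at most one such twin double.
\end{enumerate}
In the remaining parts, let $u$ have type $2$ and private neighbors $r,r'$, and let $v$ be a source at $r$.
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item If a twin double is adjacent to $r'$, then $v$ and one of the corresponding twins own a common double.
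\item Let $z$ have type $0$, and let $x$ be a common neighbor of $v$ and $z$. If $x$ is adjacent to $r'$, then $v$ and $z$ own a common double other than $x$.
\item Let $z,x$ be as in the first sentence of part~\textup{(iv)}. Let $q$ be a common neighbor of $r'$ and a vertex $w\notin\{v,z\}$, where either $w$ has type $0$, or $w$ is a source and $q=p(w)$. Then some shared vertex other than $x$ has all its owners in $\{v,z,w\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For twins $z_1,z_2$, write $s,s'$ for their twin doubles. Replacing $z_1,z_2$ by $s'$ leaves only $s$ undominated. By Lemma~\ref{lem:zero}, this can be done for several pairs simultaneously. Also, $s$ and $s'$ have no third common neighbor.

\emph{Part \textup{(i)}.} Flipping a source at $u$ would leave a paired vertex with at most one private neighbor. Let $r,r'$ be the private neighbors of $u$, and suppose $sr\in E(G)$. Replace $z_1,z_2,u$ by $s',r,r'$. If $s'r'\in E(G)$, then $r'$ can be omitted. Otherwise the new set has the same size and induces fewer edges.

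\emph{Part \textup{(ii)}.} If $k$ pairs occur, replace $u$ by its $k$ private neighbors and each of the $k$ pairs by one suitable twin double. The result is a smaller dominating set. If $k=2$ and $sr,s'r'\in E(G)$ for a single pair, replace $z_1,z_2,u$ by $r,s'$.

\emph{Parts \textup{(iii)}--\textup{(v)}.} If the assertion fails, the following replacement gives a smaller dominating set. In part~(iii), with $sr'\in E(G)$, replace $z_1,z_2,v,u$ by $s',r',p(v)$. In part~(iv), replace $v,z,u$ by $r,x$. In part~(v), replace $v,z,w,u$ by $r,x,q$.
\end{proof}

We return to the set $D$ that minimizes $\Phi$. Each vertex starts with charge $36$, and each vertex of $D$ needs $102$.

Every private neighbor in $B$ gives its charge to its owner. Every shared vertex in $B$ gives $22$ to each owner of type $0$. A twin double covers its deficit by requesting $8$ on its third edge. A cold double sends a gift of $4$ along its third edge. Each shared vertex that is not a twin double divides its remaining charge equally among its owners of nonzero type. Such an owner receives $16$ from a cold double, $14$ from a hot double, $12$ from a cold triple, and $7$ from a hot triple.

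Every vertex of $D\cap A$ other than a source now has at least $102$. As before, a source $v$ requests half of its shortfall, denoted $y(v)$, on each of the two edges joining $p(v)$ to $A\setminus D$. We have
\begin{equation}\label{eq:y2}
y(v)\le1+3.5\,\tau(v).
\end{equation}
If $v$ owns a cold double, then $y(v)\le3.5$. Also, $y(v)\le5.5$ unless $v$ owns two hot triples, in which case $y(v)=8$.

\begin{claim}\label{cl3}
Let $u\in B$ have type $2$. Then $L(u)\le18$. If $L(u)>13$, then some source spans $u$ or is tight at $u$.
\end{claim}

\begin{proof}
Let $r,r'$ be the private neighbors of $u$. At most one source spans $u$, since $G$ is $K_{2,3}$-free. By Lemma~\ref{lem:opt}(ii), any other source at $u$ with $\tau=2$ is tight.

\smallskip
\noindent\emph{Case 1. No twin double is adjacent to $r$ or $r'$, and no source spans $u$.}
Write $f=f(r)$ and $f'=f(r')$. By~\eqref{eq:y2} and Lemma~\ref{lem:opt}(ii),
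\[
L(u)\le(2-f)(1+3.5f')+(2-f')(1+3.5f)=4+6(f+f')-7ff'.
\]
This is at most $10$ unless $\{f,f'\}=\{0,2\}$. In that case there are at most two requests. Their sum is at most $16$, and it exceeds $13$ only if one comes from a source with $\tau=2$.

\smallskip
\noindent\emph{Case 2. No twin double is adjacent to $r$ or $r'$, and a source $v$ spans $u$.}
Every other source at $u$ has $\tau\le1$. If they all have $\tau=0$, then $L(u)\le18$. Suppose a source $v'$ with $\tau(v')=1$ lies at $r'$. Then the remaining edge joins $r$ to a double $q$, so $L(u)\le2y(v)+4.5$. We may assume that $v$ owns two hot triples $x_1,x_2$, with owners $z_1,z_2$ of type $0$, respectively.

Let $e$ be the double owned by $v'$. Apply Lemma~\ref{lem:red}(v) to $v,z_j,x_j$ with $w=v'$. For each $j\in\{1,2\}$, either $z_j$ owns $e$, or the owners of $x_{3-j}$ are $v,z_j,v'$. The second alternative holds for at most one $j$, since $\tau(v')=1$. Each of $x_1,x_2,e$ has at most one owner of type $0$. It follows that $z_1=z_2$, and that this vertex $z$ has neighbors $x_1,x_2,e$.

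Suppose $q$ has an owner $w$ of type $0$. If $w=z$, then $q=e$, contrary to Lemma~\ref{lem:red}(iv) applied to $v'$. If $w\ne z$, then no shared vertex has all its owners in $\{v,z,w\}$, contrary to Lemma~\ref{lem:red}(v) applied to $v$ at $r'$. Hence $q$ is cold, and $L(u)\le16+4.5-4<18$.

\smallskip
\noindent\emph{Case 3. A twin double is adjacent to $r$.}
By Lemma~\ref{lem:red}(ii), it is the only twin double adjacent to $r$ or $r'$. Let $z_1,z_2$ be its owners. If no source lies at $r'$, then $L(u)\le16$, and $L(u)>13$ requires a source with $\tau=2$. So suppose some source lies at $r'$. By Lemma~\ref{lem:red}(iii), each source at $r'$ owns a double together with $z_1$ or $z_2$. Such a source has $\tau\le1$, and it owns no cold double if $\tau=1$.

Suppose a source $v$ spans $u$. If $\tau(v)=0$, then $L(u)\le8+2+4.5$. If $\tau(v)=1$, say that $v$ and $z_1$ own the double $x$. Lemma~\ref{lem:red}(v), applied to $v,z_1,x$, excludes a second source at $r'$. Thus $L(u)\le8+9$. We may now assume that no source spans $u$.

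Suppose a source $v$ lies at $r$. Then $f(r)=1$, so every source at $r'$ with $\tau=1$ is tight. Also $\tau(v)\le f(r')\le1$. If $\tau(v)=0$, then $L(u)\le8+1+9=18$, and $L(u)\le11$ when no source is tight. If $\tau(v)=1$, then $f(r')=1$ and $L(u)\le17$. When no source is tight in this last case, $v$ owns a cold double and $L(u)\le8+3.5+1<13$.

Finally, suppose no source lies at $r$. Then $L(u)\le17$. If $L(u)>13$, then two sources lie at $r'$, and one of them, say $v$, has $\tau(v)=1$. These two sources own the third neighbors of $z_1$ and $z_2$; say that $v$ and $z_1$ own $x$. The source $v$ is tight unless $r$ is adjacent to a second double $q$. If $q$ were cold, then $L(u)\le13$. Hence $q$ has an owner $w$ of type $0$. If $w\in\{z_1,z_2\}$, then $q$ is owned by a source at $r'$, contrary to Lemma~\ref{lem:red}(iv). Otherwise $x$ is the only shared vertex with all its owners in $\{v,z_1,w\}$, contrary to Lemma~\ref{lem:red}(v).
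\end{proof}

\begin{claim}\label{cl4}
Every vertex $c\in B$ of type $3$ satisfies $L(c)\le42$.
\end{claim}

\begin{proof}
Suppose $L(c)>42$, and let $a,b,d$ be the neighbors of $c$. All six edges joining $a,b,d$ to $B\setminus D$ carry requests, so every double adjacent to $a$, $b$, or $d$ is a twin double. Call a source \emph{large} if it has $\tau=2$. Since $4\cdot8+2\cdot4.5=41$, at least five of the six requests come from large sources or twin doubles. By Lemma~\ref{lem:red}(ii), at most four come from twin doubles. Thus a large source lies at $c$.

Flipping a large source preserves all pairs of twins. Lemma~\ref{lem:red}(ii) therefore gives the following property.
\begin{itemize}
\item[$(*)$] If $v$ is a large source at $c$, then at most one twin double is adjacent to the neighbors of $c$ at which $v$ does not lie.
\end{itemize}
If a large source $v$ lay at both $a$ and $b$, then $f(d)\le1$ by $(*)$. Flipping $v$ and $c$ would change $\Phi$ by at most $2f(d)-4<0$. So each large source lies at no more than one of $a,b,d$.

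By $(*)$, large sources lie at two of these vertices, say $a$ and $b$. If there were two twin doubles, then $(*)$ would place one at $a$, one at $b$, and none at $d$. A large source would then lie at $d$, contrary to $(*)$. Hence there is at most one twin double, and we may relabel so that $f(a)=f(b)=0$. At least three large sources lie at $a$ or $b$. By Lemma~\ref{lem:opt}(iii), a large source at $d$ would have both of its triples in common with each of them, which is impossible.

It follows that $d$ is adjacent to a twin double $s$, and that two large sources lie at each of $a$ and $b$. Let $z_1,z_2$ be the owners of $s$, and let $s'$ be their other twin double. There are four pairs $(v,v')$ of sources with $v$ at $a$ and $v'$ at $b$. For each $j$, the third neighbor of $z_j$ is adjacent to both members of at most one pair. Choose a pair for which this happens for neither $j$. Replacing $z_1,z_2,v,v',c$ by $s',d,p(v),p(v')$ gives a smaller dominating set, a contradiction.
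\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Every private neighbor in $A$ passes its remaining charge to its owner. A paired vertex in $B$ then has at least $108$ by Lemma~\ref{lem:red}(i). A vertex of type $3$ has at least $144-42=102$ by Claim~\ref{cl4}. A vertex $u\in B$ of type $2$ takes $L(u)-6$ from its shared neighbor, and a vertex of type $0$ in $B$ takes $22$ from each neighbor. Every vertex of $D$ now has at least $102$.

Let $x\in A$ be shared. If $x$ is cold, then it pays at most $12$ to each owner by Claim~\ref{cl3}, and at most $8$ for a request if it is a double. The total is at most $36$.

Let $x$ be a hot triple, and let $u,u'$ be its owners of type $2$, with $L(u)\ge L(u')$. If $L(u)>13$, then no source lies at $u'$, by Claim~\ref{cl3} and Lemma~\ref{lem:opt}(v). In that case $L(u')\le8$ by Lemma~\ref{lem:red}(ii). So in either case $L(u)+L(u')\le26$, and $x$ pays at most $22+26-12=36$.

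It remains to consider a double $x$ with owners $z$ of type $0$ and $u$ of type $2$. Let $q$ be its third neighbor. If $q$ were a twin double, we could replace $z$ and the twins by $x$ and the other twin double. If $q=p(v)$ for a source $v$ with two hot triples, we could choose one such triple $x_1$, with owner $z_1$ of type $0$, and replace $z,v,z_1$ by $x,x_1$. Both replacements give smaller dominating sets. Hence the request on $qx$ is at most $5.5$.

By Lemma~\ref{lem:opt}(iv), no source spans $u$, and every source at $u$ has $\tau=0$, except possibly one source $v$ with $p(v)=q$. At most one twin double contributes to $L(u)$. If $v$ exists and $\tau(v)=2$, then two of the four edges contributing to $L(u)$ lead to doubles, by Lemma~\ref{lem:opt}(ii). This gives $L(u)\le8+5.5+1$. Otherwise $L(u)\le8+4.5+1+1$. In both cases $L(u)\le14.5$, so $x$ pays at most $22+5.5+8.5=36$.

No vertex ends with negative charge, and therefore $102\,\gamma(G)\le36n$.
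\end{proof}

\begin{thebibliography}{99}

\bibitem{AH18} G. Abrishami and M. A. Henning, Independent domination in subcubic graphs of girth at least six, \emph{Discrete Math.} 341 (2018), 155--164.

\bibitem{AH22} G. Abrishami and M. A. Henning, An improved upper bound on the independent domination number in cubic graphs of girth at least six, \emph{Graphs Combin.} 38 (2022), Article 50.

\bibitem{BC} B. Bollob\'as and E. J. Cockayne, Graph-theoretic parameters concerning domination, independence, and irredundance, \emph{J. Graph Theory} 3 (1979), 241--249.

\bibitem{BH} C. Brause and M. A. Henning, Independent domination in bipartite cubic graphs, \emph{Graphs Combin.} 35 (2019), 881--912.

\bibitem{CSZ} K. Cheng, C. Shen, and L. Zhang, A one-third bound for domination in cubic graphs of girth at least six, arXiv:2611.30512 (2026).

\bibitem{CCKP} E.-K. Cho, I. Choi, H. Kwon, and B. Park, Tight bound for independent domination of cubic graphs without $4$-cycles, arXiv:2112.11720 (2021).

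\bibitem{DH} P. Dorbec and M. A. Henning, The $1/3$-conjectures for domination in cubic graphs, arXiv:2401.17820 (2024).

\bibitem{GH} W. Goddard and M. A. Henning, Independent domination in graphs: a survey and recent results, \emph{Discrete Math.} 313 (2013), 839--854.

\bibitem{HLR} M. A. Henning, C. L\"owenstein, and D. Rautenbach, Independent domination in subcubic bipartite graphs of girth at least six, \emph{Discrete Appl. Math.} 162 (2014), 399--403.

\bibitem{Kelmans} A. Kelmans, Counterexamples to the cubic graph domination conjecture, arXiv:math/0607512 (2006).

\bibitem{KStocker} A. V. Kostochka and C. Stocker, A new bound on the domination number of connected cubic graphs, \emph{Sib. Electron. Math. Rep.} 6 (2009), 465--504.

\bibitem{KS05} A. V. Kostochka and B. Y. Stodolsky, On domination in connected cubic graphs, \emph{Discrete Math.} 304 (2005), 45--50.

\bibitem{Reed} B. Reed, Paths, stars and the number three, \emph{Combin. Probab. Comput.} 5 (1996), 277--295.

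\end{thebibliography}

\end{document}
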